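\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\def\C{\mathbb C}
\def\D{\mathbb D}
\def\T{\mathbb T}
\def\G{\mathbb G}
\def\ov{\overline}
\def\eps{\varepsilon}
\def\phi{\varphi}
\def\Re{\operatorname{Re}}
\def\Im{\operatorname{Im}}
\def\id{\operatorname{id}}

\title[A converse to the Lempert theorem]
{A domain on which the Lempert theorem holds stably embeds
isometrically in a convex domain}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract} We prove a converse to the Lempert theorem. The
Carath\'eodory distance equals the Lempert function on all small
perturbations of a smoothly bounded domain if and only if a single
holomorphic mapping embeds all small perturbations isometrically in
bounded convex domains. In particular, every smooth strongly linearly
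convex domain embeds isometrically in a convex domain. The symmetrized
bidisc has no such embedding, in any dimension.
\end{abstract}

\maketitle

\section{Introduction}

Let $c_D$ and $l_D$ denote the Carath\'eodory pseudodistance and the
Lempert function of a domain $D\subset\C^n$ (cf. \cite{JP}). One always
has $c_D\le l_D$. By the Lempert theorem, the equality
$$c_D=l_D\leqno(\ast)$$
holds for convex domains \cite{Lem1,Lem2} and for bounded strongly
linearly convex domains \cite{Lem3,KW}. It extends by exhaustion to
bounded $\C$-convex domains with $C^2$ boundary \cite{Jac}; see
\cite{Edi2,Gup} for lower regularity.

It is natural to ask to what extent $(\ast)$ is a consequence of
convexity. Biholomorphic equivalence does not explain it. The symmetrized
bidisc $\G_2$ satisfies $(\ast)$ \cite{AY}, but has no exhaustion by
biholomorphic images of convex domains \cite{Cos,Edi}. Nikolov, Pflug and
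Zwonek \cite{NPZ} proved that $\G_2$ is $\C$-convex, thereby solving a
problem of Znamenski\u{\i}. Later Pflug and Zwonek \cite{PZ} found strongly
linearly convex domains with real analytic boundary which are not
biholomorphic to convex domains.

There is, however, another way to inherit $(\ast)$. Call a holomorphic
mapping $E:D\to\Omega\subset\C^N$ an {\it isometry} if
$l_\Omega(E(z),E(w))=l_D(z,w)$ for all $z,w\in D$. If $\Omega$ is convex,
then $l_D(z,w)=c_\Omega(E(z),E(w))\le c_D(z,w)$, whatever $N$ is. This
suggests two questions.

(a) {\it Does a smoothly bounded domain satisfying $(\ast)$ admit an
isometry into a convex domain?}

(b) {\it Does every bounded $\C$-convex domain admit an isometry into a
convex domain?}

Our main result answers (a) positively whenever $(\ast)$ survives small
perturbations of the boundary. No convexity of any kind is assumed, and
the result characterizes the interior of the class of smoothly bounded
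domains satisfying $(\ast)$. We also show that the answer to (b) is
negative.

\section{Background and results}

Let $\D$ be the unit disc and $\T=\partial\D$. Smooth means $C^\infty$,
and $n\ge2$. We write a smoothly bounded domain in $\C^n$ as
$D=\{\rho<0\}$, where $\rho$ is smooth on $\C^n$, $d\rho\ne0$ on
$\{\rho=0\}$, and $\rho=1$ outside a compact set. We say that the domains
{\it $C^k$-close to $D$} have some property if there is $\eps>0$ such that
$\{\rho+h<0\}$ has it for every smooth real $h$ with
$\|h\|_{C^k(\C^n)}<\eps$. For {\it $C^\infty$-close} we require this for
some $k$. The choice of $\rho$ plays no role.

A holomorphic disc $\phi:\D\to D$ is a (complex) {\it geodesic} if it has
a {\it left inverse}, that is, a holomorphic $F:D\to\D$ with
$F\circ\phi=\id$. In a smooth strongly pseudoconvex domain geodesics
extend smoothly to $\ov\D$ and map $\T$ to the boundary (see Lemma 4).

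Put $\partial\rho(x)X=\sum\rho_{z_j}(x)X_j$. Let $\Phi$ be a holomorphic
mapping from a neighborhood of $\ov D$ to $\C^n$, not necessarily
injective. We say that

\begin{itemize}
\item $\Phi$ {\it exposes} $x\in\partial D$ if $\det\Phi'(x)\ne0$ and,
for some $c>0$,
\begin{equation}\label{exp}
\Re\big[\partial\rho(x)\Phi'(x)^{-1}(\Phi(z)-\Phi(x))\big]\le-c|z-x|^2,
\quad z\in\partial D;
\end{equation}

\item $\Phi$ {\it convexifies $D$ along} a continuous mapping
$\phi:\ov\D\to\ov D$ with $\phi(\T)\subset\partial D$ if $\det\Phi'\ne0$
on $\phi(\ov\D)$ and $\Phi$ exposes every point of $\phi(\T)$.
\end{itemize}

\begin{theorem} For a smoothly bounded domain $D\subset\C^n$ the following
conditions are equivalent.

{\rm(i)} The domains $C^\infty$-close to $D$ satisfy $(\ast)$.

{\rm(ii)} $D$ is strongly pseudoconvex, satisfies $(\ast)$, and can be
convexified along each of its geodesics.

{\rm(iii)} There are holomorphic mappings $\Phi_1,\dots,\Phi_m$ from a
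neighborhood of $\ov D$ to $\C^n$ such that, for the domains $G$ which are
$C^2$-close to $D$, the convex hulls $\Omega_i$ of $\Phi_i(G)$ are bounded
convex domains and
$$(\Phi_1,\dots,\Phi_m):G\to\Omega_1\times\dots\times\Omega_m$$
is an isometry.
\end{theorem}

In particular, stability of $(\ast)$ in the $C^\infty$ topology implies
stability in the $C^2$ topology.

Recall that $D$ is {\it strongly linearly convex} if the real Hessian of
$\rho$ is positive definite on the complex tangent spaces of $\partial D$.
For such domains the question of Znamenski\u{\i} has a positive answer
once the dimension of the convex domain is allowed to grow.

\begin{corollary} Every smoothly bounded strongly linearly convex domain
admits a polynomial isometry into a bounded convex domain in some $\C^N$.
\end{corollary}

The situation is different for
$\G_2=\{(\lambda_1+\lambda_2,\lambda_1\lambda_2):\lambda_1,\lambda_2\in\D\}$.

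\begin{theorem} For no $N$ is $\G_2$ an increasing union of domains
admitting isometries into convex domains in $\C^N$. In particular, there
is no isometry of $\G_2$ into a convex domain of any finite dimension.
\end{theorem}

The case $N=2$ contains the results of \cite{Cos,Edi} quoted above.
Together with \cite{NPZ}, Theorem 3 answers Question (b).

\vskip1mm
\noindent{\bf Remarks.} (i) By \cite{PZ}, $\G_2$ is exhausted by smooth
strongly linearly convex domains. Hence $N$ in Corollary 2 cannot be
bounded in terms of $n$, already for $n=2$. Note that the corollary uses
the Lempert theorem for strongly linearly convex domains and does not
reprove it.

\vskip1mm
\noindent(ii) Among smooth strongly pseudoconvex domains, $(\ast)$ is a
closed condition (Lemma 4 (c)). So on an open dense set of such domains,
$(\ast)$ is equivalent to the existence of an isometry into a convex
domain. We do not settle Question (a) when $(\ast)$ holds but is unstable.

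\vskip1mm
\noindent(iii) Forn\ae ss \cite{For} embedded every strongly pseudoconvex
domain, transversally at the boundary, in a strongly convex one. His
embeddings are in general not isometries. Stationary discs, their
regularity, and the construction of left inverses by the argument
principle are due to Lempert. For stationary discs in non-convex domains
and their second variation see Pang \cite{Pan}. Small geodesics were
compared with those of convex domains in \cite{Kos,BFW}. The uniqueness
property established in Lemma 6 is studied in \cite{NZ}. We also mention
the recent preprint \cite{Pre} on strongly linearly convex domains, whose
text was not available to us.

\vskip1mm
\noindent(iv) The main implication is (i)$\Rightarrow$(ii). Pushing the
boundary inwards, we show that geodesics are unique. A degree argument
then shows that stationary discs near a geodesic are geodesics. This
allows us to push the boundary outwards and obtain left inverses
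holomorphic across $\partial D$, from which the mappings $\Phi$ are built.

\section{Proofs}

Covectors are written as rows. The symbols $\int$ and $\|\cdot\|$ denote
the mean value and the $L^2$ norm on $\T$. Positive constants $c,C$ may
change from line to line. The quadratic term of the Taylor expansion of a
real function $r$ is
$$H_r(z;X)=\Re\sum r_{z_jz_k}(z)X_jX_k+\sum r_{z_j\bar z_k}(z)X_j\bar X_k.$$

When $D$ is strongly pseudoconvex, we take $\rho$ strictly
plurisubharmonic near $\ov D$. Let $\mathcal R$ be the set of smooth $r$
with $\|r-\rho\|_{C^2}<\eps_0$, and put $G_r=\{r<0\}$. For small $\eps_0$
these $r$ are uniformly strictly plurisubharmonic on a fixed neighborhood
of all the $\ov G_r$, and $|r|$ is comparable on $G_r$ to the boundary
distance. Interior balls give the standard estimate
$c_{G_r}(z,w)\le C-\frac12\log|r(z)r(w)|$, uniformly in $r$. Thus
\begin{equation}\label{hopf}
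1-|F(z)|\ge c|r(z)r(w)|\quad\text{if }F\in\mathcal O(G_r,\D),\ F(w)=0.
\end{equation}

A holomorphic disc $\phi:\D\to G_r$, smooth on $\ov\D$, is
{\it stationary} for $r$ if $\phi(\T)\subset\partial G_r$ and there is a
holomorphic covector $p$, smooth on $\ov\D$, such that
$$p\phi'=1\ \text{ on }\ov\D,\qquad
p(\zeta)=\zeta a(\zeta)\partial r(\phi(\zeta)),\ a(\zeta)>0,\ \text{ on }\T.$$
The {\it dual} $p$ is unique, since $1/a=\zeta\partial r(\phi)\phi'$.

The first lemma is essentially known. We include a proof because we need
uniformity in $r$.

\begin{lemma} Let $r\in\mathcal R$.

{\rm(a)} A geodesic $\phi$ of $G_r$ with left inverse $F$ is stationary,
with dual $F'\circ\phi$.

{\rm(b)} If geodesics $\phi,\psi$ have a common left inverse and
$\phi(\zeta)=\psi(\xi)$, where $\zeta,\xi\in\ov\D$, then $\zeta=\xi$. In
particular, $\phi$ embeds $\ov\D$.

{\rm(c)} Let $r_j\to r$ in $C^2$ and let $\phi_j$ be geodesics of
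$G_{r_j}$. If the $\phi_j(0)$ stay in a compact subset of $G_r$, then a
subsequence converges uniformly on $\ov\D$, together with the duals, to a
geodesic of $G_r$ and its dual. If instead
$\max|r_j\circ\phi_j|=|r_j(\phi_j(0))|\to0$, then a subsequence converges
uniformly to a constant in $\partial G_r$.
\end{lemma}

\noindent{\it Proof.} For any disc $\psi$ in $G_r$ the function
$r\circ\psi-c|\psi-\psi(0)|^2$ is subharmonic, so
$|\psi'(0)|^2\le C|r(\psi(0))|$. This and \eqref{hopf} give
\begin{equation}\label{hol}
(1-|\zeta|)|\phi'(\zeta)|\le C|r(\phi(\zeta))|^{1/2},\quad
|r(\phi(0))r(\phi(\zeta))|\le C(1-|\zeta|).
\end{equation}
By the Hardy--Littlewood theorem the discs in (c) are uniformly H\"older,
with exponent $1/2$ in the first case and $1/4$ in the second. They map
$\T$ to the boundary, and the second assertion of (c) follows.

Now keep $\phi(0)$ in a compact set and put $p=F'\circ\phi$. By
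\eqref{hol} and the Hopf lemma for $r\circ\phi$, the quantity
$|r(\phi(\zeta))|$ is comparable to $1-|\zeta|$. The Schwarz lemma on a
ball of radius $c(1-|\zeta|)$ about $\phi(\zeta)$, together with $|F|<1$,
gives
$$|p|\le C,\qquad |F(z)|\le|\zeta|+C|z-\phi(\zeta)|,\quad z\in G_r.$$
Let $\zeta_0\in\T$ and $\Re\partial r(\phi(\zeta_0))X<0$. For small $\eta$
and $s>0$ the function $s^{-1}\log|F(\phi(\zeta)+sX)/\zeta|$ is
subharmonic on $\D\cap\{|\zeta-\zeta_0|<\eta\}$, is bounded above
independently of $s$, and has non-positive upper limits on $\T$. Hence it
is at most a constant times the harmonic measure of the inner boundary
arc. Letting $s\to0$, we get the same bound for $\Re(p(\zeta)X/\zeta)$.
Thus $\Re\bar\zeta_0p(\zeta_0)X\le0$ whenever the radial limit
$p(\zeta_0)$ exists. Therefore $p=\zeta a\partial r(\phi)$ a.e., with
$a\ge0$ bounded.

Assume that $r_{z_1}(\phi(\zeta_0))\ne0$. By Privalov's theorem there is a
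holomorphic $g$, H\"older on $\ov\D$, with $e^gr_{z_1}(\phi)>0$ on an arc
about $\zeta_0$. The function $e^gp_1/\zeta$ is bounded near this arc and
non-negative on it, so it extends by reflection. Hence $a$ and $p$ are
H\"older, with uniform bounds. Normal families applied to the left
inverses now give (c).

If $a(\zeta_0)=0$, the extension vanishes to order at least two. Then
$|p|\le C|\zeta-\zeta_0|^2$ on $\T$, hence on $\D$. This contradicts
$p\phi'=1$ and \eqref{hol}. So $a>0$. The mapping
$(\phi,p_2/p_1,\dots,p_n/p_1)$ sends our arc into the manifold of complex
tangent hyperplanes of $\partial G_r$, which is smooth and totally real
\cite{Web}. Such a mapping is smooth up to the arc \cite{Lem1,Chi}. Thus
$\phi$, $a$ and $p$ are smooth, and (a) is proved.

In (b) only the case $\zeta,\xi\in\T$ needs an argument. The segment from
$\phi(s\zeta)$ to $\psi(s\xi)$ has length $O(1-s)$, and its distance from
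the boundary is at least $c(1-s)$. So $c_\D(s\zeta,s\xi)$ is bounded as
$s\to1$, and $\zeta=\xi$.\qed

\vskip2mm
The domains $G_r$ are taut. So if $G_r$ satisfies $(\ast)$, any two of its
points lie on a geodesic. Passing to the limit, for $z\in G_r$ and
$X\ne0$ we find a geodesic with $\phi(0)=z$ and $\phi'(0)\in(0,\infty)X$.

\begin{lemma} Let $\Phi$ convexify $G_r$ along $\phi$.

{\rm(a)} This persists, with a uniform constant in \eqref{exp}, under
small changes of $r$ in $C^2$, of $\phi$ in $C(\ov\D)$ (keeping $\phi(\T)$
in the boundary), and of $\Phi$ in the supremum norm on a neighborhood of
$\ov G_r$.

{\rm(b)} Let $\phi$ be stationary with dual $p$. Put
$$L_\zeta(y)=p(\zeta)\Phi'(\phi(\zeta))^{-1}(y-\Phi(\phi(\zeta))),\quad
\mathcal C=\{y:\Re\bar\zeta L_\zeta(y)<0,\ \zeta\in\T\}.$$
Then the convex domain $\mathcal C$ contains $\Phi(G_r)$. For
$y\in\mathcal C$ the equation $L_\zeta(y)=0$ has exactly one root
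$\zeta=\tilde F(y)\in\D$. The function $\tilde F$ is holomorphic and
$\tilde F\circ\Phi\circ\phi=\id$.
\end{lemma}

\noindent{\it Proof.} The left side of \eqref{exp}, restricted to the
boundary, has a non-degenerate strict global maximum $0$ at $x$. Identify
nearby boundaries by a diffeomorphism $C^2$-close to the identity. The
perturbed function is then $C^2$-close to the original one, and it
vanishes with its differential at the perturbed point. This gives (a).
Part (b) follows from the maximum principle and the argument principle.\qed

\vskip2mm
\noindent{\it Proof of Theorem 1, {\rm(iii)}$\Rightarrow${\rm(i)}.} As
noted in the Introduction, this follows from the Lempert theorem for
convex domains.\qed

\vskip2mm
\noindent{\it Proof of Theorem 1, {\rm(ii)}$\Rightarrow${\rm(iii)}.} Call
a geodesic $\phi$ of $G_r$ centered if $|r\circ\phi|$ attains its maximum
at $0$. Any geodesic can be reparametrized to be centered. Let
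$\mathcal K\subset C(\ov\D,\C^n)$ consist of the centered geodesics of $D$
and the constant mappings to $\partial D$. By Lemma 4 (c), $\mathcal K$ is
compact, and any neighborhood of it contains all centered geodesics of
$G_r$ once $\|r-\rho\|_{C^2}$ is small.

The domain $D$ can also be convexified along a constant $x\in\partial D$.
Indeed, by \cite{For} there is $P$ holomorphic near $\ov D$ with $P(x)=0$,
$P'(x)=\partial\rho(x)$ and $\Re P\le-c|z-x|^2$ on $\ov D$. In coordinates
with $\partial\rho(x)=dz_1$ take $\Phi=(P,z_2,\dots,z_n)$.

By Lemma 5 (a) and compactness there are $\Phi_1,\dots,\Phi_m$ and
$\eps>0$ such that, if $\|r-\rho\|_{C^2}<\eps$, then $G_r$ is convexified
along each of its geodesics by some $\Phi_i$. The convex hull $\Omega_i$
of $\Phi_i(G_r)$ is open by the maximum principle. If $z,w$ lie on a
geodesic of $G_r$, then Lemma 5 (b) gives
$$c_{\Omega_i}(\Phi_i(z),\Phi_i(w))\ge l_{G_r}(z,w)$$
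for some $i$. So it remains to show that any two points of $G_r$ lie on a
geodesic.

The triples $(r,z,w)$ with $\|r-\rho\|_{C^2}<\eps$ and $z\ne w$ in $G_r$
form a connected space in the $C^2$ topology. Those for which $z,w$ lie on
a geodesic form a subset which is non-empty by (ii) and closed by Lemma 4
(c). We show that it is open.

Let $(r_j,z_j,w_j)\to(r,z,w)$. Let $\phi$ be a geodesic of $G_r$ with
$\phi(0)=z$, $\phi(\alpha)=w$, $\alpha>0$, and let $\Phi$ convexify $G_r$
along $\phi$. By Lemma 5 (a) there are a neighborhood $W$ of $\phi(\T)$
and $R>0$ with the following property. For large $j$ and
$x\in W\cap\partial G_{r_j}$, the set $\Phi(G_{r_j})$ lies in a ball
$B_{j,x}$ of radius $R$ tangent at $\Phi(x)$ to the local image of
$\partial G_{r_j}$. Let $U_j$ be the interior of $\bigcap_xB_{j,x}$. It
contains $\Phi(G_{r_j})$, hence a fixed ball about $\Phi(z)$. By the
Lempert theorem $U_j$ has a geodesic $\Psi_j$ with $\Psi_j(0)=\Phi(z_j)$,
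$\Psi_j(\alpha_j)=\Phi(w_j)$, $\alpha_j>0$. Upper semicontinuity of the
Lempert function gives $\limsup\alpha_j\le\alpha$.

Let $\delta_j$ be the boundary distance in $U_j$. By convexity,
$c_{U_j}(\Phi(z_j),y)\le C+C|\log\delta_j(y)|$. So
$\delta_j(\Psi_j(\zeta))\le C(1-|\zeta|)^\beta$ with a fixed $\beta>0$.
Comparison with the balls $B_{j,x}$ gives
$(1-|\zeta|)|\Psi_j'(\zeta)|\le C\delta_j(\Psi_j(\zeta))^{1/2}$. Thus the
$\Psi_j$ are uniformly H\"older.

Let $\Psi$ be a uniform limit of a subsequence. It takes values in the
closed ball of radius $R$ tangent at $\Phi(\phi(\zeta))$, for every
$\zeta\in\T$. Since $\Psi(0)\in\mathcal C$, we have
$\Psi(\D)\subset\mathcal C$. The Schwarz lemma gives
$\tilde F\circ\Psi=\id$, that is, $L_\zeta(\Psi(\zeta))=0$. So for
$\zeta\in\T$ the point $\Psi(\zeta)$ lies both in that ball and in its
tangent hyperplane. Hence $\Psi=\Phi\circ\phi$.

Using local inverses of $\Phi$ along $\phi(\ov\D)$, we get for large $j$
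holomorphic discs $\phi_j\to\phi$ with $\Phi\circ\phi_j=\Psi_j$,
$\phi_j(0)=z_j$, $\phi_j(\alpha_j)=w_j$. If $\zeta\in\T$ and
$\phi_j(\zeta)\notin\ov G_{r_j}$, then $\Psi_j(\zeta)$ lies on the outer
normal at some $\Phi(x)$, $x\in W\cap\partial G_{r_j}$. It is then outside
$\ov B_{j,x}$, which is impossible. So $\phi_j(\D)\subset G_{r_j}$ by the
maximum principle. A left inverse of $\Psi_j$ composed with $\Phi$ is a
left inverse of $\phi_j$.\qed

\vskip2mm
In the next three lemmas $D$ is strongly pseudoconvex and satisfies (i).
Fix $k\ge2$ and a $C^k$-open neighborhood $\mathcal U\subset\mathcal R$ of
$\rho$ such that $G_r$ satisfies $(\ast)$ for all $r\in\mathcal U$.

\begin{lemma} Let $r\in\mathcal U$. If geodesics $\phi,\psi$ of $G_r$ have
a common left inverse $F$ and $\phi(0)=\psi(0)$, then $\phi=\psi$.
Consequently, for $z\in G_r$ and $X\ne0$ there is exactly one geodesic
with $\phi(0)=z$ and $\phi'(0)\in(0,\infty)X$.
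\end{lemma}

\noindent{\it Proof.} Suppose $\phi\ne\psi$. Choose $\alpha\in(0,1)$ with
$\phi(\alpha)\ne\psi(\alpha)$ and $\phi(-\alpha)\ne\psi(-\alpha)$. Take a
smooth $h\ge0$ with zero set $\phi(\ov\D)\cup\psi(\ov\D)$, so small that
$r+h\in\mathcal U$. Both discs lie in $G_{r+h}\subset G_r$. The triangle
inequality and the function $F$ show that
$$c_{G_{r+h}}(\phi(-\alpha),\psi(\alpha))=c_\D(-\alpha,\alpha).$$
By $(\ast)$ there is a disc $\chi$ in $G_{r+h}$ with
$\chi(-\alpha)=\phi(-\alpha)$ and $\chi(\alpha)=\psi(\alpha)$. Then
$F\circ\chi=\id$, so $\chi$ is a geodesic of $G_r$. Therefore $r=0$, and
hence $h=0$, on $\chi(\T)$. By Lemma 4 (b),
$\chi(\zeta)\in\{\phi(\zeta),\psi(\zeta)\}$ for all $\zeta\in\T$. Thus
$\chi=\phi$ or $\chi=\psi$, a contradiction.

The last assertion follows from the Schwarz lemma.\qed

\vskip2mm
We shall prescribe $1$-jets along a smooth embedded closed curve. This is
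possible whenever the prescribed differential agrees on the tangent of the
curve with the derivative of the prescribed values: extend affinely along
the normal spaces and multiply by a fixed cut-off function. The extension
is linear in the data.

Fix $r\in\mathcal U$ and a geodesic $\phi$ of $G_r$ with dual
$p=\zeta a\partial r(\phi)$. The Levi form of $r$ is positive.
Approximating the functions $ar_{z_iz_j}(\phi)$ by trigonometric
polynomials, we therefore find $M$ such that
\begin{equation}\label{gar}
\int aH_r(\phi;f)\ge c\|f\|^2,\qquad f\in\zeta^{M+2}H^2(\D,\C^n).
\end{equation}
Let $\Pi(\zeta)X=X-(p(\zeta)X)\phi'(\zeta)$, and let $\Pi_1,\dots,\Pi_n$
be the rows of $\Pi$. Denote by $\tilde{\mathcal L}$ the span of the
covector fields $\zeta^{-j}\Pi_i$ on $\T$, $0\le j\le M$. Let $\mathcal L$
be a complement in $\tilde{\mathcal L}$ of the subspace of fields which
extend holomorphically to $\D$. Every $\ell\in\tilde{\mathcal L}$
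satisfies $\ell\phi'=0$ and $\ell\Pi=\ell$. So for $\ell\in\mathcal L$
there is a smooth real function $h_\ell$, real linear in $\ell$, with
$$h_\ell(\phi)=0,\qquad \zeta a\,\partial h_\ell(\phi)=\ell\quad\text{on }\T.$$
Put $\langle\ell,f\rangle=\int\bar\zeta\ell f$.

\begin{lemma} There is $\delta>0$ with the following property. Let
$\|\hat r-r\|_{C^2}<\delta$. For $i=1,2$ let $\ell_i\in\mathcal L$,
$\|\ell_i\|<\delta$, and let $\psi_i$ be stationary for
$r_i=\hat r+h_{\ell_i}$ with dual $q_i$, where
$|\psi_i-\phi|+|q_i-p|<\delta$ on $\ov\D$. Assume that
$$\psi_2(0)=\psi_1(0),\quad\psi_2'(0)=\mu\psi_1'(0),\ \mu>0,\quad
\langle\cdot,\psi_2-\psi_1\rangle=0\ \text{ on }\mathcal L.$$
Then $\psi_1=\psi_2$ and $\ell_1=\ell_2$.
\end{lemma}

\noindent{\it Proof.} Below $o(\cdot)$ refers to $\delta\to0$. Put
$f=\psi_2-\psi_1$, $\ell=\ell_2-\ell_1$ and $\sigma=\|f\|+\|\ell\|$. It
suffices to prove that $\sigma=o(\sigma)$. Note that $\mu-1=O(\sigma)$.
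Write $q_i=\zeta b_i\partial r_i(\psi_i)$ on $\T$, so that $b_i=a+o(1)$,
and put $q=q_2-q_1$, $b=b_2-b_1$. On $\T$ we have
\begin{equation}\label{dif}
\bar\zeta q=b\,\partial r_1(\psi_1)
+b_2\big(\partial r_1(\psi_2)-\partial r_1(\psi_1)\big)
+\bar\zeta\ell+o(\|\ell\|).
\end{equation}

First apply \eqref{dif} to $\zeta\phi'$. The holomorphic function
$v=q\phi'$ equals $b(1/a+o(1))+O(|f|+\|\ell\|)$ on $\T$. Hence
$\|\Im v\|=o(\|b\|)+O(\sigma)$. Since $q(0)\psi_1'(0)=1/\mu-1$ and
$\|q\|=O(\|b\|+\sigma)$, the same bound holds for $|v(0)|$, and therefore
for $\|v\|$. It follows that
\begin{equation}\label{bb}
\|b\|=O(\sigma).
\end{equation}

Next, $r_1(\psi_1)=0$ and $r_1(\psi_2)=-h_\ell(\psi_2)=o(\|\ell\|)$ on
$\T$. By Taylor's formula,
\begin{equation}\label{tan}
\|\Re\partial r_1(\psi_1)f\|=o(\sigma).
\end{equation}
So the real part of the holomorphic function $pf/\zeta$ has norm
$o(\sigma)$. Its value $(\mu-1)p(0)\psi_1'(0)$ at $0$ has imaginary part
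$o(\sigma)$. Thus $\|pf\|=o(\sigma)$, that is, $\|f-\Pi f\|=o(\sigma)$.

If $\ell'\in\tilde{\mathcal L}$ is holomorphic, then
$\langle\ell',f\rangle=(\mu-1)\ell'(0)\psi_1'(0)=o(\sigma)\|\ell'\|$. If
$\ell'\in\mathcal L$, the pairing vanishes. Hence the Taylor coefficients
of $\Pi f$ of order at most $M+1$ are $o(\sigma)$. Now \eqref{gar} gives
$$\int aH_r(\phi;f)\ge c\|f\|^2-o(\sigma^2).$$

Apply \eqref{dif} to $f$, take real parts and integrate. The left side
becomes $q(0)f'(0)=(1/\mu-1)(\mu-1)\le0$. By \eqref{bb}, \eqref{tan} and
$\langle\ell,f\rangle=0$, the right side becomes
$\int aH_r(\phi;f)+o(\sigma^2)$. Therefore $\|f\|=o(\sigma)$.

Finally, compose \eqref{dif} with $\Pi$. Since
$\partial r_1(\psi_1)\Pi=o(1)$, we get $\|q\Pi-\ell\|=o(\sigma)$. But
$q\Pi$ is holomorphic, while the finite dimensional space $\mathcal L$
contains no non-zero holomorphic field. So $\|\ell\|=o(\sigma)$.\qed

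\begin{lemma} Let $r_j\to r$ in $C^k$, and let $\phi_j$ be stationary for
$r_j$ with dual $p_j$. If $(\phi_j,p_j)\to(\phi,p)$ uniformly, then
$\phi_j$ is a geodesic of $G_{r_j}$ for large $j$.
\end{lemma}

\noindent{\it Proof.} Put $r_\infty=r$, $\phi_\infty=\phi$, and let $B$ be
a small closed ball about $0$ in $\mathcal L$. For $\ell\in B$ and large
$j\le\infty$, let $\psi_{j,\ell}$ be the geodesic of $G_{r_j+h_\ell}$ with
$$\psi_{j,\ell}(0)=\phi_j(0),\qquad\psi_{j,\ell}'(0)\in(0,\infty)\phi_j'(0).$$
By Lemmas 4 (c) and 6, this disc and its dual depend continuously on
$(j,\ell)$ in the supremum norm, including at $j=\infty$, and
$\psi_{\infty,0}=\phi$. So they satisfy the closeness assumptions of Lemma
7 if $B$ is small and $j$ is large. Define continuous mappings
$$T_j:B\to\mathcal L^*,\qquad
T_j(\ell)=\langle\cdot,\psi_{j,\ell}-\phi_j\rangle.$$
Then $T_j\to T_\infty$ uniformly, $T_\infty(0)=0$, and $T_\infty$ is
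injective by Lemma 7. Hence $T_\infty$ has Brouwer degree $\pm1$ at $0$,
and $T_j$ has a zero $\ell_j$ for large $j$. Lemma 7, applied to $\phi_j$
and $\psi_{j,\ell_j}$, gives $\ell_j=0$ and $\phi_j=\psi_{j,0}$.\qed

\vskip2mm
\noindent{\it Proof of Theorem 1, {\rm(i)}$\Rightarrow${\rm(ii)}.}

{\it Step 1. Strong pseudoconvexity.} If $D$ is not strongly pseudoconvex,
then some small perturbation $G=\{r<0\}$ satisfies $(\ast)$ and has a
boundary point $x$ with a negative Levi eigenvalue. By Lewy's extension
theorem, holomorphic functions on $G$ extend locally to a fixed ball about
$x$, with the same bound. So $c_G(z,w)\le C|z-w|$ near $x$. Let $\nu$ be
the inner normal at $x$. By $(\ast)$ there are discs $\psi_j$ in $G$ with
$\psi_j(0)=x+\nu/j$ and $\psi_j(\alpha_j)=x+2\nu/j$, where
$0<\alpha_j\le C/j$. A limit disc $\psi$ lies in $\ov G$, $\psi(0)=x$, and
$\psi'(0)$ is a non-zero multiple of $\nu$. This is impossible, since
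$r\circ\psi$ has a maximum at $0$.

\vskip1mm
{\it Step 2. Enlarging the domain.} Fix a geodesic $\phi$ of $D$ with dual
$p=\zeta a\partial\rho(\phi)$. Let $d\ge0$ be a smooth function, constant
near infinity, which equals $\operatorname{dist}(\cdot,\phi(\T))^2$ near
$\phi(\T)$ and has no other zeros. Fix $\eps>0$ with
$\rho-sd\in\mathcal U$ for $s\in[0,\eps]$. The disc $\phi$ is stationary
for all these functions, with the same dual. The set of $s$ for which it
is a geodesic contains $0$, is closed by Lemma 4 (c), and is open by Lemma
8. So $\phi$ is a geodesic of $G_{\rho-\eps d}$.

Let $t=1/j$, with $j$ a large integer, and put $R=1+t$. From now on
constants do not depend on $t$, and $O(t^\infty)$ means $O(t^N)$ for every
$N$. Let $\phi_t$ and $P_t$ be the Taylor polynomials of degree $j$ of
$\phi$ and $p$, and put $p_t=P_t/(P_t\phi_t')$. The Taylor coefficients
decay rapidly and $R^i-1\le3it$ for $i\le j$. Hence, on $\ov\D$ and with
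all derivatives,
$$(\phi_t,p_t)=(\phi,p)+O(t^\infty),\qquad
(\phi_t,p_t)(R\,\cdot)=(\phi,p)+O(t).$$
Prescribing a $1$-jet, we find $h_t$, of size $O(t)$ with all derivatives,
such that $r_t=\rho-\eps d+h_t$ satisfies
\begin{equation}\label{jet}
r_t(\phi_t(\lambda))=0,\quad
\partial r_t(\phi_t(\lambda))=\frac{p_t(\lambda)}{\lambda\,a(\lambda/|\lambda|)},
\qquad|\lambda|=R.
\end{equation}
These data are compatible because $p_t\phi_t'=1$. The disc
$\phi_t(R\,\cdot)$ is stationary for $r_t$, so it is a geodesic by Lemma
8. By Lemma 4 (a) there is a holomorphic $F:G_{r_t}\to R\D$ with
$$F\circ\phi_t=\id,\qquad F'\circ\phi_t=p_t\quad\text{on }R\D.$$

The Hopf lemma gives $r_t(\phi_t(\lambda))\le-c(R-|\lambda|)$. In
particular $h_t\le-ct$ on $\phi(\T)$, so $h_t\le-ct+Ct\sqrt d$ on $\ov D$.
Using also \eqref{hopf}, we obtain
\begin{equation}\label{dep}
r_t\le-c(t+d)\ \text{ on }\ov D,\qquad R-|F|\ge c|r_t|\ \text{ on }G_{r_t}.
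\end{equation}
Thus $F$ is holomorphic and bounded on a $ct$-neighborhood of $\ov D$. On
a neighborhood of half that size its derivatives of order $i$ are
$O(t^{-i})$.

\vskip1mm
{\it Step 3. An estimate for $F$.} We claim that for small $t$
\begin{equation}\label{main}
\Re\bar\xi(F(z)-\xi)\le-c|z-\phi(\xi)|^2+Ct^{19},\qquad
z\in\partial D,\ \xi\in\T.
\end{equation}
Note that twice the left side equals $|F(z)|^2-1-|F(z)-\xi|^2$.

Outside any fixed neighborhood of $\phi(\T)$ we have $|F(z)|\le1-c$ by
\eqref{dep}, and \eqref{main} follows. A point $z\in\partial D$ near
$\phi(\T)$ can be written as
$$z=\phi_t(\zeta)+X+s\zeta\phi_t'(\zeta),\qquad
\zeta\in\T,\quad p_t(\zeta)X=0,\quad s\in\mathbb R,$$
with $X$ and $s$ small. The equation $\rho(z)=0$ gives
\begin{equation}\label{ss}
2s/a(\zeta)+H_\rho(\phi(\zeta);X)=O(|X|^3)+O(t^\infty).
\end{equation}
If $|X|<t^{20}$, then $F(z)=\zeta+O(t^{19})$, and \eqref{main} is clear.
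So assume that $t^{20}\le|X|\le\eta$, where $\eta$ is a small constant and
$t$ is much smaller than $\eta$. Then $s=O(|X|^2)$. It is enough to prove
\begin{equation}\label{two}
|F(z)|\le1-c|X|^2,\qquad|F(z)-\zeta|\le C|X|^2,
\end{equation}
because the second inequality gives $|z-\phi(\xi)|\le C(|X|+|F(z)-\xi|)$.

On $\Lambda=\{\lambda:|\lambda|\le R,\ |\lambda-\zeta|\le\eta\}$ put
$u=R-|\lambda|$ and
$$X(\lambda)=X-(p_t(\lambda)X)\phi_t'(\lambda),\qquad
\psi_\tau(\lambda)=\phi_t(\lambda)+\tau X(\lambda)+\tau^2s\lambda\phi_t'(\lambda),$$
where $\tau\in\C$. Then $p_t(\lambda)X(\lambda)=0$ and $\psi_1(\zeta)=z$.
The second formula in \eqref{jet} holds on $\Lambda$ with error $O(u)$.
Hence Taylor's formula gives
\begin{multline*}
r_t(\psi_1(\lambda))=r_t(\phi_t(\lambda))+2s/a(\zeta)+H_\rho(\phi(\zeta);X)\\
-\eps H_d(\phi(\zeta);X)+O(u|X|+\eta|X|^2).
\end{multline*}
The vector $X$ makes a definite angle with the curve $\phi(\T)$, so
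$H_d(\phi(\zeta);X)\ge c|X|^2$. By \eqref{ss}, for small $\eta$,
\begin{equation}\label{ins}
r_t(\psi_1(\lambda))\le-c(u+|X|^2),\qquad\lambda\in\Lambda.
\end{equation}

Similarly, $r_t(\psi_\tau(\lambda))\le-cu+C(u|\tau X|+|\tau X|^2)$. So for
$u>0$ the function $\tau\mapsto F(\psi_\tau(\lambda))$ is defined on a
disc $|\tau|<c\sqrt u/|X|$. At $0$ it has value $\lambda$ and derivative
$0$. By the Schwarz--Pick lemma there is a constant $K$ such that
\begin{equation}\label{sch}
|F(\psi_1(\lambda))-\lambda|\le C|X|^2\quad\text{if }u\ge K|X|^2.
\end{equation}

Consider the subharmonic function $\log|F(\psi_1(\lambda))/\lambda|$. By
\eqref{sch} and $|F|<R$ it is at most $C|X|^2$ on $\Lambda$. By
\eqref{dep} and \eqref{ins} it is at most $-c|X|^2$ on the arc
$|\lambda|=R$. The rest of $\partial\Lambda$ has harmonic measure
$O(t/\eta)$ at $\zeta$. This proves the first inequality in \eqref{two}.

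If $t\ge K|X|^2$, the second inequality is \eqref{sch} at $\lambda=\zeta$.
Otherwise apply \eqref{sch} at $\lambda_0=(1-K|X|^2)\zeta$. It gives
$F(\psi_1(\lambda_0))=\zeta+O(|X|^2)$, so this value lies within
$O(|X|^2)$ of $R\T$. The path $\psi_1([\lambda_0,\zeta])$ has length
$O(|X|^2)$. By \eqref{ins} its distance from $\partial G_{r_t}$ is at
least $c|X|^2$. Hence $F(z)$ is at bounded hyperbolic distance from
$F(\psi_1(\lambda_0))$ in $R\D$. This proves \eqref{two}, and so
\eqref{main}.

\vskip1mm
{\it Step 4. The mapping $\Phi$.} Choose polynomial covectors
$\nu_2,\dots,\nu_n$ with $\det(p,\nu_2,\dots,\nu_n)\ne0$ on $\ov\D$. (In
generic linear coordinates the components $p_1,p_2$ have no common zero on
$\ov\D$. Take polynomials $g_1,g_2$ with $g_1p_1+g_2p_2\ne0$ there, and
put $\nu_2=g_1dz_2-g_2dz_1$ and $\nu_i=dz_i$ for $i>2$.) Define
$$\Phi(z)=\big(F(z),\ \nu_2(F(z))z,\ \dots,\ \nu_n(F(z))z\big).$$
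The rows of $\Phi'\circ\phi_t$ are $p_t$ and $\nu_i+(\nu_i'\phi_t)p_t$. So
this matrix is uniformly bounded on $\ov\D$, together with its inverse. It
differs from $\Phi'\circ\phi$ by $O(t^\infty)$. Hence $\det\Phi'\ne0$ on
$\phi(\ov\D)$ and $p\,(\Phi'\circ\phi)^{-1}=(1,0,\dots,0)+O(t^\infty)$.

Let $x=\phi(\xi)$, $\xi\in\T$, and let $V$ be the left side of
\eqref{exp}, as a function on $\partial D$. By \eqref{main},
$$V(z)\le-c|z-x|^2+Ct^{19}.$$
Use smooth local coordinates $y$ on $\partial D$ centered at $x$. For
small $t$ the last term can be absorbed outside the ball $|y|<t^4$. The
function $V$ vanishes at $x$ with its differential, and its third
derivatives are $O(t^{-3})$. So on $|y|\le t^4$ it differs from its
quadratic Taylor polynomial by $O(t|y|^2)$. Evaluating on $|y|=t^4$, we
see that this polynomial is at most $-c|y|^2$. Therefore $V\le-c|y|^2$
inside the ball, too. Thus $\Phi$ convexifies $D$ along $\phi$ for small
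$t$.\qed

\vskip2mm
\noindent{\it Proof of Corollary 2.} Strong linear convexity is an open
condition, so (i) holds by \cite{Lem3,KW}. The slightly larger domains
$\{\rho<\eps\}$ are $\C$-convex, hence Runge (cf. Chapter 2 in
\cite{APS}). By Lemma 5 (a), the mappings used in the proof of
(ii)$\Rightarrow$(iii) can therefore be chosen polynomial.\qed

\vskip2mm
\noindent{\it Proof of Theorem 3.} For $\omega\in\T$ and $\tau\in(0,1)$
put
$$f_\omega(z)=\frac{2\omega z_2-z_1}{2-\omega z_1},\qquad
\psi_\tau(\lambda)=\frac{\big(-2\tau\lambda,\
\lambda(\lambda+(1-\tau)\bar\omega)\big)}{1+(1-\tau)\omega\lambda}.$$
The function $f_\omega$ maps $\G_2$ to $\D$ (see \cite{AY}). On $\T$ the
values of $\psi_\tau$ satisfy $|z_2|=1$, $z_1=\bar z_1z_2$, $|z_1|\le2$,
so they lie in the symmetrized torus. By the maximum principle,
$\psi_\tau(\D)\subset\G_2$. A direct calculation gives
$f_\omega\circ\psi_\tau=\id$. The vectors
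$X_\tau=\psi_\tau'(0)=(-2\tau,(1-\tau)\bar\omega)$ are pairwise
non-proportional. Hence a holomorphic function on $\G_2$ which vanishes on
all the discs $\psi_\tau$ vanishes identically.

Suppose that $D_j$ increase to $\G_2$ and that
$E_j:D_j\to\Omega_j\subset\C^N$ are isometries into convex domains, with
$E_j(0)=0$. Choose domains $D_j'\Subset D_j$ still exhausting $\G_2$, and
smoothly bounded strongly convex domains $\Omega_j'\subset\Omega_j$
containing $E_j(D_j')$.

Fix $\omega$. Since $c_{\Omega_j}(E_j(z),E_j(w))\ge c_{\G_2}(z,w)$, the
vector $E_j'(0)X_{1/2}$ has Carath\'eodory length $\kappa_j\ge1$ in
$\Omega_j'$. Let $\Psi_j$ be the geodesic of $\Omega_j'$ with
$\Psi_j(0)=0$ and $\kappa_j\Psi_j'(0)=E_j'(0)X_{1/2}$, and let $P_j$ be
its dual. Put
$$Q_j(\lambda,z)=P_j(\lambda)(E_j(z)-\Psi_j(\lambda)),\qquad
A_j=P_j(0)E_j'(0).$$
By convexity and the maximum principle, every disc $\psi$ in $D_j'$ with
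$\psi(0)=0$ satisfies
\begin{equation}\label{gen}
\Re\big(Q_j(\lambda,\psi(\lambda))/\lambda\big)\le0,\qquad\lambda\in\D.
\end{equation}
The value of this quotient at $0$ is $A_j\psi'(0)-1$. Rotating $\psi$, we
get $|A_j\psi'(0)|\le1$. So the quotients are locally bounded, uniformly
in $j$ and $\psi$. For $z$ in a compact subset of $\G_2$, $|\lambda|$
close to $1$ and $j$ large, we may take
$\psi(\zeta)=(\zeta z_1/\lambda,\zeta^2z_2/\lambda^2)$. By the maximum
principle in $\lambda$, the $Q_j$ are locally uniformly bounded on
$\D\times\G_2$.

Pass to a subsequence with $Q_j\to Q$ and $A_j\to A$. Then \eqref{gen}
holds for $Q$ and all discs in $\G_2$ with $\psi(0)=0$. We have
$AX_{1/2}\ge1$ and $|AX_\tau|\le1$, and $X_\tau$ is affine in $\tau$.
Hence $AX_\tau=1$ for all $\tau$. By \eqref{gen} and the maximum
principle, $Q(\lambda,\psi_\tau(\lambda))\equiv0$. Therefore
$Q(f_\omega(z),z)\equiv0$, and
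$$Q_z(f_\omega(z),z)=K(z)f_\omega'(z),\qquad
K(z):=-Q_\lambda(f_\omega(z),z),\quad K(0)=1.$$
The function
$\theta\mapsto\Re(Q(\lambda,\psi_\tau(e^{i\theta}\lambda))/\lambda)$ has a
maximum at $\theta=0$. Differentiating, we see that $K\circ\psi_\tau$ is
real, hence equal to $1$. So $K\equiv1$. Restricting to the line
$f_\omega=0$, we find that the function $g_\omega=Q_{z_2}(0,\cdot)$, which
is holomorphic on $\G_2$, satisfies
\begin{equation}\label{pole}
g_\omega(2y,uy)=\frac1{u-y}\quad\text{for }y\text{ near }0,
\qquad u=\bar\omega.
\end{equation}

By a diagonal argument one subsequence serves a countably infinite set of
$\omega$'s. Each $g_\omega$ is a limit of linear combinations of the $N$
components of $\partial E_j/\partial z_2$. So any $N+1$ of them are
linearly dependent, and they span a finite dimensional space $\mathcal V$.

Let $S(u)$ be the matrix whose rows are the sequences of Taylor
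coefficients of $y\mapsto g(2y,uy)$, with $g$ running through a basis of
$\mathcal V$. Its entries are polynomials in $u$. Let $m$ be its maximal
rank, which is attained for all but finitely many $u$. Adjoin the row
$(u^{-1},u^{-2},\dots)$. By \eqref{pole}, all minors of order $m+1$ of the
new matrix vanish for infinitely many $u$, hence for all $u\ne0$. So there
are $u$ with $0<|u|<1/4$ and $g\in\mathcal V$ such that
$g(2y,uy)=1/(u-y)$ near $y=0$. But $(2y,uy)\in\G_2$ for $|y|<1/4$ by
Rouch\'e's theorem, so the left side is holomorphic on a disc containing
the pole $y=u$. This is a contradiction.\qed

\end{document}
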